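# A short proof that a general cubic has small tangent space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szafarczyk proved that the apolar algebra of a general cubic in $n$ variables, where $n=6$ or $n\ge 8$, satisfies the small tangent space condition. It is therefore a smooth point of an elementary component of the Hilbert scheme of points. We give a short proof that uses no computer and works in every characteristic. We treat one cubic in six variables by hand. We then add any number $r\ge2$ of variables at once, using a diagonal matrix and the adjacency matrix of a path.

## 1. Introduction

Let $S$ be a polynomial ring in $n$ variables over a field $k$. A *cubic* is a linear functional $F\colon S_3\to k$, extended by zero to the other degrees. Equivalently, it is a divided power form of degree three. We write $F$ as a formal sum of monomials, the coefficient of $m$ being $F(m)$. Its apolar ideal is
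$$\operatorname{Ann}(F)=\{p\in S: F(pS)=0\}.$$
The cubic is *concise* if the pairing $S_1\times S_2\to k$, $(v,q)\mapsto F(vq)$, has rank $n$. This means that $S/\operatorname{Ann}(F)$ has Hilbert function $(1,n,n,1)$.

**Theorem.** *Let $k$ be any field, and let $n=6$ or $n\ge8$. There is a nonempty Zariski open set of cubics $F$ for which the following hold, with $I=\operatorname{Ann}(F)$.*

1. *The algebra $S/I$ satisfies the small tangent space condition: $F$ is concise, $\dim (S/I^2)_4=n$, and $(S/I^2)_5=0$. The Hilbert function of $S/I^2$ is then the smallest possible for a concise cubic.*
2. *The point $[I]$ is a smooth point of $\operatorname{Hilb}_{2n+2}(\mathbb A^n)$. The component through it has dimension $\binom{n+3}{3}-n-2$ and is elementary, that is, it parametrizes only schemes supported at one point.*

The open set will be defined by rank conditions over the prime field, and all the assertions can be checked after a field extension. We therefore assume that $k$ is algebraically closed.

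### Previous results

Iarrobino and Kanev verified the theorem by computer for small $n$ [IK, Lemma 6.21]. Part 1 is the cubic case of their Conjecture 6.30. The restriction on $n$ is necessary: in characteristic zero the algebras are smoothable for $n\le5$ [CJN] and for $n=7$ [BCR]. For $n=6$ over $\mathbb C$, Jelisiejew [J] described the component in detail.

Szafarczyk [Sz] proved the theorem in characteristics $0$, $2$ and $3$, and in all characteristics when $n\ge18$. For $n\ge 18$ he uses three families of cubics, according to $n$ modulo $3$, and rewrites monomials modulo $I^2$ in thirteen lemmas and six propositions. He checks the eleven remaining values $n=6,8,9,\dots,17$ with Macaulay2. Recent work such as [O] quotes the theorem from [Sz], and I know of no other proof.

### What is new

We use a single formula for all $n=6+r$:
$$F=\lambda\,abc+xyz+ax^2+by^2+cz^2+\sum_{i=1}^r (a+d_ib)\,t_i^2+\sum_{i=1}^{r-1}c\,t_it_{i+1}. \tag{1}$$
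Here $\lambda\ne0,1$, and $d_1,\dots,d_r\in k$ are distinct. In characteristic zero one can take $\lambda=2$ and $d_i=i$.

The proof consists of a ten-row table for $r=0$ and one linear algebra argument for all $r\ge2$. It needs no congruence classes and no machine computation. It also covers the cases $n<18$ in characteristic at least $5$, which were left open in [Sz]. The excluded value $n=7$ enters at exactly one place: Lemma 2 is false for $1\times1$ matrices.

The reduction to one example and the parameter count in Section 5 are standard (see [IK] and [Sz]), and we include their proofs. The six-variable part of (1) is modelled on the determinant of a symmetric $3\times3$ matrix, whose apolar ideal was determined by Shafiei [Sh]. No result from these papers is used in the proof.

**Notation.** The product of two subspaces of $S$ is the span of the products of their elements. Angle brackets denote linear span.

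## 2. Six variables

Let $B=k[a,b,c,x,y,z]$ and fix $\lambda\neq0,1$. Let $J\subset B_2$ be the span of the fifteen quadrics
$$a^2,\ b^2,\ c^2,\qquad ay,\ az,\ bx,\ bz,\ cx,\ cy,$$
$$ax-yz,\quad by-xz,\quad cz-xy,\qquad bc-\lambda x^2,\quad ac-\lambda y^2,\quad ab-\lambda z^2 .$$
Their first terms are all the quadratic monomials involving $a$, $b$ or $c$. Hence
$$B_2=J+k[x,y,z]_2. \tag{2}$$

Give the variables the following weights in $\mathbb Z^3$, written without commas:
$$a:200,\quad b:020,\quad c:002,\quad x:011,\quad y:101,\quad z:110 .$$
The fifteen quadrics are homogeneous for these weights. The symmetric group $\mathfrak S_3$ permutes the pairs $(a,x),(b,y),(c,z)$. It preserves $J$ and permutes the coordinates of the weights. Put
$$M_0=\{aby^2,\ bcz^2,\ acx^2,\ abcx,\ abcy,\ abcz\}.$$

**Lemma 1.** *We have $B_4=J^2+\langle M_0\rangle$ and $B_5=B_1J^2$.*

*Proof.* The table lists the quartic monomials of each weight, up to permuting the coordinates, together with some elements of $J^2$ of that weight. With the permuted weights included, the rows account for $3+6+12+6+12+9+24+18+18+18=126=\dim B_4$ monomials, so the list is complete.

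| weight | monomials | elements of $J^2$ |
|---|---|---|
| 800 | $a^4$ | $a^2\cdot a^2$ |
| 710 | $a^3z$ | $a^2\cdot az$ |
| 620 | $a^2z^2,\ a^3b$ | $az\cdot az,\ \ a^2(ab-\lambda z^2)$ |
| 611 | $a^2yz,\ a^3x$ | $ay\cdot az,\ \ a^2(ax-yz)$ |
| 530 | $a^2bz,\ az^3$ | $a^2\cdot bz,\ \ az(ab-\lambda z^2)$ |
| 440 | $a^2b^2,\ abz^2,\ z^4$ | $a^2\cdot b^2,\ \ az\cdot bz,\ \ (ab-\lambda z^2)^2$ |
| 431 | $a^2bx,\ abyz,\ axz^2,\ yz^3$ | $a^2\cdot bx,\ \ ay\cdot bz,\ \ az(by-xz),\ \ (ab-\lambda z^2)(ax-yz)$ |
| 332 | $[abcz],\ ax^2z,\ by^2z,\ abxy,\ xyz^2,\ cz^3$ | $az(bc-\lambda x^2),\ \ bz(ac-\lambda y^2),\ \ ay\cdot bx,\ \ (ax-yz)(by-xz),\ \ (ab-\lambda z^2)(cz-xy)$ |
| 521 | $a^2by,\ a^2xz,\ ayz^2$ | $a^2(by-xz),\ \ az(ax-yz),\ \ ay(ab-\lambda z^2)$ |
| 422 | $[aby^2],\ axyz,\ acz^2,\ a^2bc,\ a^2x^2,\ y^2z^2$ | $ay(by-xz),\ \ az(cz-xy),\ \ a^2(bc-\lambda x^2),\ \ (ax-yz)^2,\ \ (ab-\lambda z^2)(ac-\lambda y^2)$ |

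In each row, work modulo $J^2$ and the bracketed monomial, if there is one. We claim that every monomial in the row vanishes.

In the first eight rows, the products kill the unbracketed monomials one after another, in the order listed, since $\lambda\ne0$.

In row 521 the products give $a^2by\equiv a^2xz\equiv ayz^2$ and $a^2by\equiv\lambda\, ayz^2$. All three monomials vanish since $\lambda\neq1$.

In row 422 the first two products kill $axyz$ and $acz^2$. The other three then give
$$a^2bc\equiv\lambda a^2x^2,\qquad a^2x^2\equiv-y^2z^2,\qquad a^2bc\equiv-\lambda^2y^2z^2 .$$
These three monomials vanish since $\lambda\ne\lambda^2$.

The set $M_0$ consists of the cyclic images of the two bracketed monomials, so the first assertion follows. We have also shown:

$(*)$ *If a quartic monomial is not in $J^2$, then all three coordinates of its weight are at least $2$.*

For the second assertion it suffices to show that $B_1M_0\subset B_1J^2$. Suppose that $p\notin B_1J^2$ is a variable times an element of $M_0$, and let $(w_1,w_2,w_3)$ be its weight. Then $(*)$ applies to every quartic divisor of $p$. Thus $w_i\ge 2$, and removing a variable that contributes to $w_i$ shows that $w_i\ge3$. Moreover, $p$ is divisible by two of $a,b,c$. Removing these in turn shows that two of the $w_i$ are at least $4$. So $w_1+w_2+w_3\ge11$, whereas this sum is $10$ for every quintic monomial. ∎

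## 3. Two matrices

Let $r\ge2$ and $T=\langle t_1,\dots,t_r\rangle$. Equip $T$ with the bilinear form $(\cdot,\cdot)$ for which the $t_i$ are orthonormal. Fix distinct $d_1,\dots,d_r\in k$ and define self-adjoint operators
$$\beta t_i=d_it_i,\qquad \gamma t_i=t_{i-1}+t_{i+1}\qquad(t_0=t_{r+1}=0).$$

**Lemma 2.**

*(a) If $u\in T$ and $\beta\gamma-\gamma\beta$ kills $u$, $\beta u$ and $\gamma u$, then $u=0$.*

*(b) Let $\varphi$ be a symmetric trilinear form on $T$. If $\varphi(\beta s,t,u)=\varphi(s,\beta t,u)$ and $\varphi(\gamma s,t,u)=\varphi(s,\gamma t,u)$ for all $s,t,u\in T$, then $\varphi=0$.*

*Proof.* (a) For $i<r$, the vector $(\beta\gamma-\gamma\beta)t_i$ is $(d_{i+1}-d_i)t_{i+1}$ plus a multiple of $t_{i-1}$. These $r-1$ vectors are independent, so the kernel of $\beta\gamma-\gamma\beta$ has dimension at most one. A nonzero $u$ would therefore be an eigenvector of both $\beta$ and $\gamma$. But the eigenvectors of $\beta$ are multiples of the $t_i$, and these are not eigenvectors of $\gamma$, since $r\ge2$.

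(b) The condition on $\beta$ gives $\varphi(t_i,t_j,\cdot)=0$ for $i\ne j$. Given $i$, choose $j=i\pm1$ in $\{1,\dots,r\}$. Then
$$\varphi(t_i,t_i,t_i)=\varphi(\gamma t_j,t_i,t_i)=\varphi(t_j,\gamma t_i,t_i)=0 .$$
So $\varphi$ vanishes on all triples of basis vectors. ∎

## 4. The example

Let $S=B[t_1,\dots,t_r]$ and $n=6+r$. Let $F$ be the cubic (1), and let $I=\operatorname{Ann}(F)$.

**Proposition 3.** *If $r=0$ or $r\ge2$, then $F$ is concise, $\dim S_4/(I_2)^2\le n$, and $S_5=S_1(I_2)^2$.*

*Proof.* Under $F$, the quadrics $x^2,y^2,z^2,yz,xz,xy,at_1,\dots,at_r$ are dual to the variables $a,b,c,x,y,z,t_1,\dots,t_r$. So $F$ is concise.

A quadric $q$ lies in $I$ exactly when $F(qS_1)=0$. From (1) we read off that $J\subset I_2$, so Lemma 1 settles the case $r=0$.

Assume $r\geq2$. For $s,t\in T$ we have
$$F(ast)=(s,t),\qquad F(bst)=(\beta s,t),\qquad F(cst)=(\gamma s,t),$$
and $F$ vanishes on $B_2T$, $\langle x,y,z\rangle T^2$ and $T^3$. It follows that $I_2$ contains the space
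$$K=\langle\, xt,\ yt,\ zt,\ bt-a(\beta t),\ ct-a(\gamma t)\ :\ t\in T\,\rangle$$
and the quadrics
$$st-q_{s,t},\qquad\text{where}\quad q_{s,t}=(s,t)\,x^2+(\beta s,t)\,y^2+(\gamma s,t)\,z^2\in B_2. \tag{3}$$

We claim that the $n$ monomials in
$$M=M_0\cup\{xyzt_1,\dots,xyzt_r\}$$
span $S_4/(I_2)^2$. Let $G\colon S_4\to k$ be a linear functional vanishing on $(I_2)^2$ and on $M$. We must show that $G$ vanishes on each summand of
$$S_4=B_4\oplus B_3T\oplus B_2T^2\oplus B_1T^3\oplus T^4 .$$
For $B_4$ this is Lemma 1.

**Step 1: $G(B_3T)=0$.** Define $g\colon B_3\to T$ by $(g(p),t)=G(pt)$. Since $G$ kills $JK$ and $M$, the map $g$ vanishes on the $\mathfrak S_3$-stable space
$$N=\langle x,y,z\rangle J+\langle xyz\rangle,$$
and it satisfies
$$g(bq)=\beta g(aq),\qquad g(cq)=\gamma g(aq)\qquad\text{for } q\in J. \tag{4}$$

We first show that $g$ kills every monomial involving $x$, $y$ or $z$. These monomials form eleven $\mathfrak S_3$-orbits. Six are represented by
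$$xyz,\quad a^2x,\quad a^2y,\quad axy,\quad ay^2,\quad ayz,$$
which lie in $N$ by definition. Three more lie in $N$ because
$$ax^2=x(ax-yz)+xyz,\qquad xz^2=y\cdot bz-z(by-xz),\qquad abx=x(ab-\lambda z^2)+\lambda xz^2 .$$
For the orbit of $abz$, apply (4) with $q=az,\ ay,\ bx$:
$$g(abz)=\beta g(a^2z)=0,\qquad g(acy)=\gamma g(a^2y)=0,\qquad g(bcx)=\gamma g(abx)=0 .$$
The last orbit is that of $z^3$, and $g$ kills it because $abz-\lambda z^3\in N$.

So $g$ factors through the substitution $x=y=z=0$. This substitution maps $J$ onto $k[a,b,c]_2$, so (4) holds for every quadric $q$ in $a,b,c$.

Put $u=g(a^3)$. Then $g(a^ib^jc^l)=\beta^j\gamma^lu$ whenever $i+j+l=3$. For $v\in\{a,b,c\}$, applying (4) in the two possible orders gives
$$\beta\gamma\, g(a^2v)=g(bcv)=\gamma\beta\, g(a^2v).$$
Thus $\beta\gamma-\gamma\beta$ kills $u$, $\beta u$ and $\gamma u$. By Lemma 2(a) we have $u=0$, so $g=0$.

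**Step 2: $G(B_2T^2)=0$.** For $q\in J$, the quadrics (3) give $G(q\,st)=G(q\,q_{s,t})=0$, since $G(B_4)=0$. Also $k[x,y,z]_2T^2\subset K^2$. Now use (2).

**Step 3: $G(B_1T^3)=0$.** For $\kappa\in K$, the quadrics (3) and Step 1 give $G(\kappa\,st)=G(\kappa\,q_{s,t})=0$. Hence $G$ kills $\langle x,y,z\rangle T^3$, and the symmetric trilinear form $\varphi(s,t,u)=G(astu)$ on $T$ satisfies
$$G(bstu)=\varphi(\beta s,t,u),\qquad G(cstu)=\varphi(\gamma s,t,u).$$
The left sides are symmetric in $s$ and $t$. By Lemma 2(b) we have $\varphi=0$, so $G$ also kills $\langle a,b,c\rangle T^3$.

**Step 4: $G(T^4)=0$.** Multiplying two of the quadrics (3) shows that $T^4\subset (I_2)^2+B_2T^2+B_4$. This proves the claim.

**Degree five.** By Lemma 1, $B_1M_0\subset S_1(I_2)^2$. For $t\in T$ we have
$$a\cdot xyzt=z\,(ay)(xt),\qquad x\cdot xyzt=z\,(cx)(zt)-x\,(cz-xy)(zt).$$
These identities and their images under $\mathfrak S_3$ show that $B_1M\subset S_1(I_2)^2$. Since $M$ spans $S_4/(I_2)^2$, we get $B_1S_4\subset S_1(I_2)^2$. Finally, every element of $M$ is divisible by a variable of $B$, so $S_1M\subset B_1S_4$. Therefore
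$$S_5=S_1(I_2)^2+S_1M=S_1(I_2)^2 .$$
This completes the proof. ∎

## 5. Proof of the theorem

**Passing to a general cubic.** The concise cubics form an open set $U$. Over $U$, the spaces $I_2=\ker(S_2\to S_1^*)$ form a vector bundle. The conditions
$$\dim S_4/(I_2)^2\le n,\qquad S_5=S_1(I_2)^2$$
are lower bounds on the ranks of maps of vector bundles. They therefore define an open set $U'\subset U$, which is nonempty by Proposition 3.

Fix any $F\in U'$, and put $I=\operatorname{Ann}(F)$ and $A=S/I$. Then $h:=\dim(S/I^2)_4\le n$, and $S/I^2$ vanishes in degrees at least $5$. Since $I^2$ is zero in degrees at most $3$,
$$\dim S/I^2=D+h,\qquad\text{where } D=\dim S_{\le3}=\binom{n+3}{3}.$$

**The tangent space.** The pairing $(p,q)\mapsto F(pq)$ is nondegenerate on $A$, so $A\cong\operatorname{Hom}_k(A,k)$ as an $A$-module. The tangent space to $\mathcal H=\operatorname{Hilb}_{2n+2}(\mathbb A^n)$ at $[I]$ is therefore
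$$\operatorname{Hom}_S(I,A)=\operatorname{Hom}_A(I/I^2,A)\cong\operatorname{Hom}_k(I/I^2,k).$$
Its dimension is $D+h-(2n+2)$.

**A family through $[I]$.** Let $\Omega\subset(S_{\le3})^*$ be the open set of functionals whose restriction to $S_3$ is concise. It is irreducible of dimension $D$. Extend each $\Phi\in\Omega$ by zero to $S$, and put $\operatorname{Ann}(\Phi)=\{p:\Phi(pS)=0\}$.

The quotient $S/\operatorname{Ann}(\Phi)$ is supported at the origin, and it is isomorphic to the space of functionals $\Phi(p\,\cdot)$ with $p\in S$. By conciseness, the elements $p\in S_{\ge2}$ give exactly $(S_{\le1})^*$. The elements $p\in S_{\le1}$ give $n+1$ further independent functionals. So the quotient has length $2n+2$.

In other words, the form $(p,q)\mapsto\Phi(pq)$ on $S_{\le 3}$ has constant rank on $\Omega$. Its kernels form a subbundle, so the quotients form a flat family. Translating their supports gives a morphism
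$$\Omega\times\mathbb A^n\longrightarrow\mathcal H .$$
Let $Z$ be the closure of its image. It is irreducible and contains $[I]$.

A point of the image determines both the translation and the ideal $\operatorname{Ann}(\Phi)$. The functional $\Phi$ lies in the $(2n+2)$-dimensional space $(S/\operatorname{Ann}(\Phi))^*$. So the fibres have dimension at most $2n+2$, and
$$D+n-(2n+2)\ \le\ \dim Z\ \le\ \dim_{[I]}\mathcal H\ \le\ \dim T_{[I]}\mathcal H\ =\ D+h-(2n+2).$$

**Conclusion.** Since $h\le n$, equality holds throughout. In particular $h=n$. The function $\dim(S/I^2)_4$ is upper semicontinuous on the irreducible variety $U$ and equals $n$ on $U'$, so $n$ is its minimum. This proves part 1.

The equalities also show that $\mathcal H$ is smooth at $[I]$, and that $Z$ is the component through $[I]$, of dimension $D-n-2$. Being supported at one point is a closed condition on $\mathcal H$, and it holds on a dense subset of $Z$. So $Z$ is elementary, which proves part 2. ∎
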